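\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mdframed,hyperref}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{mainq}{Main Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\id}{id}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}

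\title{Tensor factorizations of derived categories and products of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether a factorization of the derived category of a smooth complex projective variety, as a tensor product of dg categories, must come from a product of varieties. For Fano and canonically polarized varieties we prove that every factorization does. For simply connected varieties with trivial canonical bundle, of any dimension, we prove that a nontrivial factorization exists only if the variety is a product. This extends results of C.~Brav, Y.~Gao and Z.~Wang on K3 surfaces, Calabi--Yau threefolds and holomorphic symplectic manifolds. In general the answer is negative: we give an abelian fourfold whose derived category factors, although it is not derived equivalent to any product. The proofs use a partial swap of tensor factors, and a torus action on Hochschild cohomology defined by holonomy.
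\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Following C.~Brav, Y.~Gao and Z.~Wang \cite[Definition 1.6]{BGW}, a nonzero dg category over $\CC$ is \emph{tensor indecomposable} if, whenever it is Morita equivalent to $\A\otimes\B$, one of the factors is Morita equivalent to $\CC$. Products of varieties give decomposable categories, through the K\"unneth equivalence $\Perf(Y\times Z)\simeq\Perf(Y)\otimes\Perf(Z)$. Their results are the first cases of a converse, which I formulate as follows:

\begin{mdframed}
\begin{mainq}
Let $X$ be a smooth projective variety such that $\Perf(X)$ is tensor decomposable. Must $X$ be isomorphic, or at least derived equivalent, to a product of two varieties of positive dimension?
\end{mainq}
\end{mdframed}

The interest of the question is that $\A$ and $\B$ are arbitrary dg categories. Semiorthogonal decompositions of $\Perf(X)$ often have noncommutative components, already for Fano hypersurfaces. The Main Question asks whether multiplicative decompositions can be noncommutative too.

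It is proven in \cite[Section 7]{BGW} that $\Perf(X)$ is tensor indecomposable for elliptic curves, K3 surfaces, Calabi--Yau threefolds with $H^1(\OO_X)=0$, and irreducible holomorphic symplectic manifolds. Earlier, D.~Huybrechts and M.~Nieper-Wi{\ss}kirchen \cite{HNW} used the Hochschild cohomology ring to constrain product decompositions of the derived partners of a Ricci-flat manifold. To my knowledge, the question was open for Calabi--Yau manifolds of dimension at least four, for Fano varieties and for varieties of general type. We prove the following:

\begin{mdframed}
\begin{mainthm}
Let $X$ be a smooth projective variety and $\Perf(X)\simeq\A\otimes\B$ a nontrivial factorization.
\begin{enumerate}
\item[$(i)$] If $\omega_X$ or $\omega_X^{-1}$ is ample, then $X\cong Y\times Z$ with $\A\simeq\Perf(Y)$ and $\B\simeq\Perf(Z)$. Up to a twist by a line bundle, the factorization is the K\"unneth equivalence.
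\item[$(ii)$] If $\omega_X$ or $\omega_X^{-1}$ is big, then $X$ is birational to a product of two varieties of positive dimension.
\item[$(iii)$] If $\omega_X$ is trivial, then $T_X$ is a direct sum of two nonzero holomorphic subbundles with trivial determinants. If $X$ is also simply connected, then $X\cong Y\times Z$ with $\dim Y,\dim Z>0$, and $\HH^*(\A)\cong\HH^*(Y)$, $\HH^*(\B)\cong\HH^*(Z)$ as graded algebras.
\end{enumerate}
\end{mainthm}
\end{mdframed}

Thus, if $X$ is Fano, canonically polarized, or simply connected with trivial canonical bundle, then
\begin{center}
\fbox{$\Perf(X)$ is tensor indecomposable $\Longleftrightarrow$ $X$ is not a product.}
\end{center}

The difficulty is that the factors come with no geometry. We are not told that $\A$ has point objects or a $t$-structure, nor that a skyscraper sheaf on $X$ has the form $a\boxtimes b$. Two ideas supply the missing structure:
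\begin{enumerate}
\item[$(a)$] A factorization gives an autoequivalence of $\Perf(X\times X)$ which exchanges the two copies of $\A$ and leaves the two copies of $\B$ in place. In Section~\ref{sec:swap} we compute this partial swap on skyscraper sheaves. It then plays the role of the $2\times2$ minors which detect matrices of rank one.
\item[$(b)$] When $\omega_X$ is trivial, pluricanonical sections carry no information. A factorization still gives a torus action on $\HH^*(X)$, and the holonomy of a Ricci-flat metric gives another. In Section~\ref{sec:holonomy} we make the two actions commute, and read off a splitting of $T_X$.
\end{enumerate}
The use of pluricanonical sections as natural transformations goes back to Bondal--Orlov \cite{BO} and Kawamata \cite{Ka}. Comparing gradings through the conjugacy of maximal tori is a classical device, see e.g.~\cite{Ro}.

The last two sections address the limits of the Main Theorem and its applications:
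\begin{enumerate}
\item Theorem~\ref{thm:abelian} answers the Main Question negatively in general, by means of an abelian fourfold. In particular, simple connectivity cannot be dropped from the second assertion of $(iii)$.
\item Corollary~\ref{cor:examples} lists families of tensor indecomposable varieties. They include all smooth complete intersections other than $\mathbb P^1\times\mathbb P^1$.
\end{enumerate}

\noindent{\bf Conventions.} The ground field is $\CC$ and varieties are irreducible. All dg categories are small, pretriangulated and idempotent complete, and $\otimes$ includes the corresponding completion. Functors are derived. A dg category is \emph{trivial} if it is equivalent to $\Perf(\CC)$, and a factorization is \emph{nontrivial} if neither factor is trivial. We write $n=\dim X$.

\section{Tensor factors of smooth and proper dg categories}\label{sec:factors}

This section collects the formal properties of tensor factors. The statement used most often is the criterion for external products in Lemma~\ref{lem:rankone}.

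\subsection{Kernels and the K\"unneth formula}
The category $\A\otimes\B$ is generated by the external products $a\boxtimes b$, and
\begin{equation}\label{eq:kunneth}
\Ext^*(a\boxtimes b,a'\boxtimes b')=\Ext^*(a,a')\otimes\Ext^*(b,b'),
\end{equation}
compatibly with composition. The next observation is also part of \cite[Theorem 1.5]{BGW} in the Calabi--Yau case.

\begin{lemma}[Factors are smooth and proper]
If $\A\otimes\B$ is nonzero, smooth and proper, then so are $\A$ and $\B$.
\end{lemma}

\begin{proof}
Both factors are nonzero, so \eqref{eq:kunneth} gives properness. Fix $0\neq b\in\B$. Evaluation at $(b,b)$ sends perfect $\A\otimes\B$-bimodules to perfect $\A$-bimodules, since it does so on representable bimodules. It sends the diagonal to $\Delta_\A\otimes\RHom(b,b)$, which has $\Delta_\A$ as a direct summand. Hence $\A$ is smooth, and likewise $\B$.
\end{proof}

For smooth and proper $\mathcal U,\mathcal V$, we identify dg functors $\mathcal U\to\mathcal V$ with their kernels in $\mathcal U^{\rm op}\otimes\mathcal V$, cf.~\cite{To}. Natural transformations always mean morphisms of kernels. Thus \eqref{eq:kunneth} applies to functors as well. In particular, a factorization $\Perf(X)\simeq\A\otimes\B$ gives an isomorphism of graded algebras
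\begin{equation}\label{eq:HH}
\HH^*(X)\cong\HH^*(\A)\otimes\HH^*(\B).
\end{equation}
The Serre functor is the autoequivalence whose kernel is the linear dual of the diagonal. Therefore
\begin{equation}\label{eq:serre}
S_\A\boxtimes S_\B\cong(-\otimes\omega_X)[n].
\end{equation}

\subsection{Recognizing external products}
A proper idempotent complete category satisfies the Krull--Schmidt theorem, which we use as follows.

\begin{lemma}[External products]\label{lem:rankone}
Let $\mathcal U,\mathcal V$ be smooth and proper.
\begin{enumerate}
\item If $u\in\mathcal U$ and $v\in\mathcal V$ are indecomposable, then so is $u\boxtimes v$.
\item If $u\boxtimes v\cong u'\boxtimes v'$ is indecomposable, then $u'$ is a shift of $u$.
\item Let $E\in\mathcal U\otimes\mathcal V$ be indecomposable. If $E\otimes C$ is an external product for some nonzero $C\in\Perf(\CC)$, then $E$ is an external product.
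\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the algebra $R=\Ext^*(u,u)$ is finite-dimensional and $R^0$ is local with residue field $\CC$. Homogeneous elements of nonzero degree are nilpotent, so they have no one-sided inverse. Hence $\operatorname{rad}R^0\oplus\bigoplus_{i\ne0}R^i$ is an ideal. It is spanned by nilpotent elements, so it is nilpotent. The same holds for $v$. By \eqref{eq:kunneth}, the Ext algebra of $u\boxtimes v$ then has a nilpotent ideal of codimension one, and thus no nontrivial idempotent.

For (2), apply $\id\boxtimes\RHom(v,-)$ to obtain $u\otimes\RHom(v,v)\cong u'\otimes\RHom(v,v')$, and compare indecomposable summands. For (3), a shift of $E$ is a summand of an external product. By (1), every indecomposable summand of an external product is again one.
\end{proof}

\section{Pluricanonical sections and the partial swap}\label{sec:swap}

In this section $\Perf(X)\simeq\A\otimes\B$, and $\omega_X$ or $\omega_X^{-1}$ is big. We show that the image of a pluricanonical map is a product, and we compute the partial swap in these coordinates. Fix a power $L=\omega_X^{m}$, $m\in\Z$, whose sections define a birational map $\varphi$ from $X$ to its image. In the ample case we take $L$ very ample.

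\subsection{The Segre decomposition of a pluricanonical map}
By \eqref{eq:serre}, there are shifts $F$ of $S_\A^m$ and $G$ of $S_\B^m$ with $F\boxtimes G\cong-\otimes L$. For $j\geq0$ this gives
\begin{equation}\label{eq:sections}
\Ext^*(\id,F^j)\otimes\Ext^*(\id,G^j)\cong\Ext^*_{X\times X}(\OO_\Delta,\Delta_*L^j).
\end{equation}
The right hand side vanishes in negative degrees and equals $H^0(L^j)\neq0$ in degree zero. After shifting $F$ and $G$ in opposite directions, we may assume that $\Ext^*(\id,F)$ and $\Ext^*(\id,G)$ both begin in degree zero. Set $V=\Hom(\id,F)$ and $W=\Hom(\id,G)$. Then
\[
H^0(X,L)=V\otimes W,
\]
and the natural transformation $v\boxtimes w$ is multiplication by the section $v\otimes w$.

\begin{lemma}[Segre decomposition]\label{lem:segre}
The closure of the image of $\varphi$ is the Segre embedding of $Y\times Z$, for linearly nondegenerate closed subvarieties $Y\subseteq\mathbb P(V^*)$ and $Z\subseteq\mathbb P(W^*)$.
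\end{lemma}

\begin{proof}
Let $R_V\subseteq\bigoplus_j\Hom(\id,F^j)$ be the subalgebra generated by $V$, and define $R_W$ in the same way. The isomorphisms \eqref{eq:sections} are multiplicative. So they identify the Segre product $\bigoplus_j(R_V)_j\otimes(R_W)_j$ with the subalgebra $R\subseteq\bigoplus_jH^0(L^j)$ generated in degree one. This $R$ is a commutative domain.

Fix $0\neq w\in W$. We have $w^j\neq0$ for all $j$, because $(v\otimes w)^j\neq0$ for $v\neq0$. Hence $r\mapsto r\otimes w^{\deg r}$ embeds $R_V$ in $R$. It follows that $R_V$, and similarly $R_W$, is a commutative domain. Take $Y=\Proj R_V$ and $Z=\Proj R_W$, so that $\Proj R=Y\times Z$.
\end{proof}

Regard $\varphi$ as a morphism on the complement of the base locus of $L$. Choose a dense open set $U\subseteq Y\times Z$ such that $\varphi^{-1}(U)\to U$ is an isomorphism, and identify $U$ with $\varphi^{-1}(U)$. In the ample case we take $U=X=Y\times Z$.

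\subsection{The partial swap of skyscraper sheaves}
We keep the names $F,G$ for the functors $F\boxtimes\id$ and $\id\boxtimes G$.

\begin{definition}[Lying over a point]
An object $E$ of a tensor product with a distinguished factor $\A$ \emph{lies over} $y\in Y$ if, for each $v\in V$, the morphism $v_E:E\to FE$ is zero when $v(y)=0$ and invertible when $v(y)\neq0$. Lying over $z\in Z$ is defined likewise for a factor $\B$.
\end{definition}

\begin{lemma}\label{lem:over}
If $x=(y,z)\in U$, then $\OO_x$ lies over $y$ and over $z$.
\end{lemma}

\begin{proof}
Put $E=\OO_x$. The section $v\otimes w$ acts on $E$ by
\begin{equation}\label{eq:composite}
F(w_E)\circ v_E=G(v_E)\circ w_E.
\end{equation}
If $v(y)w(z)\neq0$, this map is invertible. Then $v_E$ and $w_E$ are split monomorphisms into the indecomposable objects $FE$ and $GE$, so they are invertible. Now keep such a $w$ and let $v(y)=0$. The map \eqref{eq:composite} is zero and $F(w_E)$ is invertible, so $v_E=0$. The case $w(z)=0$ is symmetric.
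\end{proof}

\begin{definition}[Partial swap]
The partial swap $\sigma$ is the autoequivalence of
$\Perf(X\times X)\simeq\A\otimes\B\otimes\A\otimes\B$
which exchanges the first and third factors.
\end{definition}

\begin{proposition}[The partial swap on points]\label{prop:swap}
Suppose that $(y,z)$, $(y',z')$, $(y',z)$ and $(y,z')$ belong to $U$. Then, for some $r\in\Z$,
\[
\sigma\bigl(\OO_{(y,z)}\boxtimes\OO_{(y',z')}\bigr)\cong\OO_{(y',z)}\boxtimes\OO_{(y,z')}[r].
\]
\end{proposition}

\begin{proof}
Let $E$ be the left hand side. By Lemma~\ref{lem:over}, it lies over $y',z,y,z'$ with respect to the four factors. Let $s$ be the pullback of $v\otimes w$ from the first copy of $X$. If $v(y')w(z)\neq0$, then $s$ acts invertibly on $E$, so by Nakayama's lemma it vanishes nowhere on the support of $E$. Otherwise $s$ acts by zero, so it vanishes on the whole support.

Thus the first coordinate of any point of the support is outside the base locus, and $\varphi$ maps it to $(y',z)$. The same argument applies to the second coordinate. By the choice of $U$, the support of $E$ is the single point $((y',z),(y,z'))$. Since $\sigma$ is an equivalence, $\End(E)=\CC$ and $\Ext^{<0}(E,E)=0$. A complex with these properties and zero-dimensional support is a shifted skyscraper sheaf \cite[Lemma 4.5]{Hu}.
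\end{proof}

\subsection{Factors lying over a point}
It remains to see that a nontrivial factor cannot be invisible to $\varphi$.

\begin{proposition}\label{prop:point}
If $Y$ is a point, then $\A$ is trivial. The same holds for $Z$ and $\B$.
\end{proposition}

\begin{proof}
Fix $x=(y,z)\in U$, and choose $a_0,b_0$ with $C=\RHom(a_0\boxtimes b_0,\OO_x)\neq0$. Proposition~\ref{prop:swap} gives $\sigma(\OO_x\boxtimes\OO_x)\cong\OO_x\boxtimes\OO_x[r]$. Apply $\RHom(a_0,-)$ in the third factor and $\RHom(b_0,-)$ in the fourth. The result is
\[
\bigl(\id\boxtimes\RHom(b_0,-)\bigr)(\OO_x)\ \boxtimes\ \bigl(\RHom(a_0,-)\boxtimes\id\bigr)(\OO_x)\ \cong\ \OO_x\otimes C[r].
\]
By Lemma~\ref{lem:rankone}.(3), $\OO_x\cong a\boxtimes b$ for some $a,b$. Consequently
\begin{equation}\label{eq:exterior}
\Ext^*(a,a)\otimes\Ext^*(b,b)\cong\Lambda^*T_xX.
\end{equation}

We claim that $\Ext^1(a,a)=0$. As $Y$ is a point, $\dim V=1$. So each section of $L$ vanishing at $x$ has the form $v\otimes w$ with $w(z)=0$. For such $w$, Lemma~\ref{lem:over} gives $\id_a\boxtimes w_b=0$, and hence $w_b=0$. These sections therefore act by zero on $a'\boxtimes b$ for every $a'\in\A$. If $a'$ were a nonsplit self-extension of $a$, then $a'\boxtimes b$ would be the structure sheaf of a length two subscheme at $x$. Every section of $L$ vanishing at $x$ would vanish on that subscheme. This is impossible because $\varphi$ is an immersion at $x$, and the claim follows.

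Both factors in \eqref{eq:exterior} are non-negatively graded, with $\CC$ in degree zero, and the right hand side is generated in degree one. Hence $\Ext^*(a,a)=\CC$, and there is a semiorthogonal decomposition $\A=\langle a^\perp,a\rangle$. By \eqref{eq:serre} and Lemma~\ref{lem:rankone}.(2), $S_\A a$ is a shift of $a$. Serre duality then shows that the decomposition is completely orthogonal. Tensoring with $\B$ gives a completely orthogonal decomposition of $\Perf(X)$. As $X$ is connected, $a^\perp=0$ by \cite[Proposition 3.10]{Hu}.
\end{proof}

\section{Hochschild cohomology and holonomy}\label{sec:holonomy}

We now assume that $\omega_X$ is trivial. The aim is Proposition~\ref{prop:split}, which turns a factorization of the algebra $\HH^*(X)$ into a splitting of the tangent bundle.

\subsection{Straightening a factorization}
Let $R$ be a finite-dimensional, non-negatively graded, graded-commutative algebra with $R^0=\CC$. We write $R=P\otimes Q$ if $P,Q$ are graded subalgebras for which multiplication $P\otimes Q\to R$ is bijective.

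\begin{lemma}[Straightening]\label{lem:straighten}
Suppose that $R=P\otimes Q$ and that a torus $\mathbb T$ acts on $R$ by graded automorphisms. Then there is a graded automorphism $g$ of $R$ such that $gP$ and $gQ$ are $\mathbb T$-stable.
\end{lemma}

\begin{proof}
Let $(s,t)\in\Gm^2$ act on $P^i\otimes Q^j$ by $s^it^j$. Then $P$ and $Q$ are the fixed subalgebras of $1\times\Gm$ and $\Gm\times1$. In the linear algebraic group of graded automorphisms of $R$, choose a maximal torus $\mathbb T'$ containing the image of $\Gm^2$. It commutes with this image, so it preserves $P$ and $Q$. Since maximal tori are conjugate, the image of $\mathbb T$ lies in $g\mathbb T'g^{-1}$ for some $g$.
\end{proof}

\subsection{The holonomy grading}
By the theorem of Kontsevich and Calaque--Van den Bergh \cite{CV}, there is an isomorphism of graded algebras
\[
\HH^*(X)\cong\HT^*(X):=\bigoplus_{p,q}H^q(X,\Lambda^pT_X),
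\]
where the right hand side has the wedge product and the degree $p+q$.

Choose a Ricci-flat K\"ahler metric on $X$ \cite{Ya}. Write $T_X=T_1\oplus\dots\oplus T_s$ as an orthogonal sum of parallel subbundles which are irreducible under the holonomy group. They are holomorphic. Let $r=(r_1,\dots,r_s)$ be their ranks and let $e_1,\dots,e_s$ be the standard basis of $\Z^s$. The bundle of algebras $\Lambda^*(T_X\oplus\overline{T}{}_X^*)$ is graded by $\Z^s\times\Z^s$, with $T_i$ in multidegree $(e_i;0)$ and $\overline T{}_i^*$ in multidegree $(0;e_i)$. Its smooth sections form the Dolbeault algebra, which computes $\HT^*(X)$.

\begin{lemma}[Holonomy grading]\label{lem:grading}
Taking harmonic representatives defines a $\Z^s\times\Z^s$-grading of the algebra $\HT^*(X)$. Parallel sections form a subalgebra of $\HT^*(X)$, which contains $H^0(X,\Lambda^*T_X)$ and $H^*(X,\OO_X)$.
\end{lemma}

\begin{proof}
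By Bochner's principle, holomorphic tensors on $X$ are parallel, see \cite{Be}. In particular, contraction with a holomorphic volume form of unit length is a parallel holomorphic isometry $\Lambda^pT_X\cong\Omega_X^{n-p}$. It identifies the Dolbeault Laplacian with half the Hodge Laplacian. By Chern's theorem, the latter commutes with all parallel endomorphisms of the bundle of differential forms \cite{Ch}, see also \cite[Section 3.5]{Jo}. Hence harmonic projection preserves multidegrees. The product of two classes is represented by the harmonic projection of the product of their harmonic representatives, so we obtain an algebra grading.

Parallel sections are harmonic and closed under products. The last assertion is Bochner's principle for holomorphic polyvector fields and for conjugates of holomorphic forms.
\end{proof}

\subsection{Splitting the tangent bundle}

\begin{proposition}[From algebras to bundles]\label{prop:split}
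Suppose that $\HT^*(X)=P\otimes Q$ and that the top degree of $P$ is $2d$. Then there is $I_0\subseteq\{1,\dots,s\}$ such that $\bigoplus_{i\in I_0}T_i$ has rank $d$ and trivial determinant. If $X$ is simply connected, then $X\cong Y\times Z$ with $\dim Y=d$, $P\cong\HT^*(Y)$ and $Q\cong\HT^*(Z)$.
\end{proposition}

\begin{proof}
Put $R=\HT^*(X)$. By Lemmas~\ref{lem:straighten} and \ref{lem:grading}, we may assume that $P$ and $Q$ are multigraded subalgebras.

Let $\pi$ span $H^0(\Lambda^nT_X)$ and let $\eta$ span $H^n(\OO_X)$, so that $\pi\eta\neq0$. The subalgebra $H^0(\Lambda^*T_X)$ is the tensor product of its intersections with $P$ and $Q$. Its top piece is one-dimensional, and so it is the tensor product of their top pieces. The same holds for $H^*(\OO_X)$. Therefore
\[
\pi=\pi_P\pi_Q,\qquad\eta=\eta_P\eta_Q,
\]
with $\pi_P,\eta_P\in P$ and $\pi_Q,\eta_Q\in Q$ parallel and homogeneous. Let $(\alpha;0)$ and $(0;\beta)$ be the multidegrees of $\pi_P$ and $\eta_P$. Multiplication by $\pi_Q\eta_Q\neq0$ is injective on $P$, and all multidegrees in $R$ are at most $(r;r)$ in each coordinate. With the symmetric argument for $Q$, we obtain
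\begin{equation}\label{eq:bounds}
\operatorname{multideg}P\leq(\alpha;\beta),\qquad\operatorname{multideg}Q\leq(r-\alpha;r-\beta).
\end{equation}
Since $\pi_P\eta_P\neq0$, it follows that $2d=\sum_i(\alpha_i+\beta_i)$.

\smallskip
\noindent\emph{Step 1: $\alpha_i,\beta_i\in\{0,r_i\}$ for every $i$.} Let $D_i$ be the even derivation of $\Lambda^*(T_X\oplus\overline T{}_X^*)$ which maps $T_i$ to $\overline T{}_i^*$ by the metric and kills the other generating summands. Let $\mu$ be the algebra map to $\Lambda^*T_X$ which is the identity on $T_X$ and the inverse of the metric on $\overline T{}_X^*$. Both maps are parallel. On $\Lambda^*T_X$, the composite $\mu D_i$ is multiplication by the degree in $T_i$. Thus the parallel sections
\[
\kappa=D_i(\pi_P)\,\pi_Q,\qquad\kappa'=\pi_P\,D_i(\pi_Q)
\]
satisfy $\mu(\kappa)=\alpha_i\pi$ and $\mu(\kappa')=(r_i-\alpha_i)\pi$.

Both have multidegree $(r-e_i;e_i)$. The bundle in this multidegree is
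\[
\det T_X\otimes T_i^*\otimes\overline T{}_i^*\cong\End(T_i),
\]
and by Schur's lemma its parallel sections form a line. If $0<\alpha_i<r_i$, then $\kappa$ and $\kappa'$ are nonzero and proportional. In that case
\[
0\neq\kappa\in R\pi_Q\cap R\pi_P=(P\otimes Q\pi_Q)\cap(P\pi_P\otimes Q)=P\pi_P\otimes Q\pi_Q=R\pi.
\]
But all elements of $R\pi$ have first multidegree $r$, a contradiction. The proof for $\beta_i$ is the same, with $T_X$ and $\overline T{}_X^*$ exchanged.

\smallskip
\noindent\emph{Step 2: if $\alpha_i\neq\beta_i$, then $T_i\cong\OO_X$.} Exchanging $P$ and $Q$ if necessary, assume $\alpha_i=r_i$ and $\beta_i=0$. The parallel class $D_i(\pi_P)$ is nonzero, of multidegree $(\alpha-e_i;e_i)$. So this multidegree is the sum of one occurring in $P$ and one, say $(\gamma;\delta)$, occurring in $Q$. We have $\gamma\leq\alpha$, and $\gamma\leq r-\alpha$ by \eqref{eq:bounds}. Step 1 then gives $\gamma=0$. As $\beta_i=0$, \eqref{eq:bounds} also forces $\delta=e_i$. By Lemma~\ref{lem:grading}, $\overline T{}_i^*$ has a nonzero parallel section. Being irreducible, $T_i$ is then a line bundle with a parallel trivialization.

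\smallskip
\noindent\emph{Step 3: the splitting.} Let $I=\{i:\alpha_i=r_i\}$ and $I'=\{i:\beta_i=r_i\}$. By Steps 1 and 2,
\[
2d=2\sum_{i\in I\cap I'}r_i+|I\mathbin\triangle I'|.
\]
Let $I_0$ consist of $I\cap I'$ and half of the elements of $I\mathbin\triangle I'$. Then $\bigoplus_{i\in I_0}T_i$ has rank $d$. It differs from $\bigoplus_{i\in I}T_i$ only by trivial summands, and $\pi_P$ trivializes the determinant of the latter. This proves the first assertion.

Suppose that $X$ is simply connected. Then $X$ has no nonzero holomorphic $1$-form, so no $T_i$ is trivial and $I=I'$. The de Rham decomposition theorem gives a K\"ahler product $X=Y\times Z$ with $T_Y=\bigoplus_{i\in I}T_i$, see \cite{Be}. By the K\"unneth formula, $\HT^*(Y)$ is the part of $R$ with multidegrees supported on $I$, and similarly for $Z$. Hence \eqref{eq:bounds} gives $P\subseteq\HT^*(Y)$ and $Q\subseteq\HT^*(Z)$. Comparing dimensions, both are equalities.
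\end{proof}

\section{Proof of the Main Theorem}

We now combine the results of the previous three sections.

\subsection{The ample case}
By Lemma~\ref{lem:segre}, $X=Y\times Z$. Write $\Phi:\A\otimes\B\to\Perf(Y\times Z)$ for the given equivalence. Let $\tau$ be the involution of $X\times X$ which exchanges the two copies of $Y$.

The canonical bundle of $X\times X$ is ample or anti-ample. By \cite[Theorem 3.1]{BO}, every autoequivalence of its derived category is a composite of an automorphism, a line bundle twist and a shift. For the partial swap, Proposition~\ref{prop:swap} shows that the automorphism is $\tau$. The kernel of an equivalence is unique \cite[Theorem 5.14]{Hu}, so there is an isomorphism of dg functors
\begin{equation}\label{eq:standard}
(\Phi\boxtimes\Phi)\circ\sigma\cong M[r]\otimes\tau^*(\Phi\boxtimes\Phi)
\end{equation}
for a line bundle $M$ on $X\times X$ and an integer $r$.

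Choose nonzero objects $a_0\in\A$, $b_0\in\B$ and a point $x_0=(y_0,z_0)$ in the support of $\Phi(a_0\boxtimes b_0)$. Precompose \eqref{eq:standard} with $a\boxtimes b\mapsto a_0\boxtimes b\boxtimes a\boxtimes b_0$, and restrict to $X\times\{x_0\}$. We obtain
\[
\Phi\otimes C\cong N\otimes(\Psi_1\boxtimes\Psi_2),
\]
where $C=\Phi(a_0\boxtimes b_0)|_{x_0}[-r]\neq0$, $N=M|_{X\times\{x_0\}}$ and
\[
\Psi_1(a)=\Phi(a\boxtimes b_0)|_{Y\times\{z_0\}},\qquad\Psi_2(b)=\Phi(a_0\boxtimes b)|_{\{y_0\}\times Z}.
\]
The kernel of $N^{-1}\otimes\Phi$ is an object of $(\A^{\rm op}\otimes\Perf Y)\otimes(\B^{\rm op}\otimes\Perf Z)$. It is indecomposable, as its endomorphism ring is $\HH^0(X)=\CC$. Lemma~\ref{lem:rankone}.(3) now gives functors $\Phi_1:\A\to\Perf(Y)$ and $\Phi_2:\B\to\Perf(Z)$ with
\[
\boxed{\ \Phi\cong N\otimes(\Phi_1\boxtimes\Phi_2).\ }
\]

Since $\Phi_1\boxtimes\Phi_2$ is fully faithful, \eqref{eq:kunneth} shows that $\Phi_1$ and $\Phi_2$ are fully faithful. The image of $\Phi_1$ is admissible, because $\A$ is smooth and proper. If $E\in\Perf(Y)$ is right orthogonal to this image, then $E\boxtimes\OO_Z$ is right orthogonal to the image of $\Phi_1\boxtimes\Phi_2$, so $E=0$. Thus $\Phi_1$ is an equivalence, and so is $\Phi_2$. This proves $(i)$.\hfill$\Box$

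\subsection{The big case}
By Lemma~\ref{lem:segre}, $X$ is birational to $Y\times Z$. By Proposition~\ref{prop:point}, both $Y$ and $Z$ have positive dimension. This proves $(ii)$.\hfill$\Box$

\subsection{The case of trivial canonical bundle}
A smooth and proper dg category is \emph{weakly $d$-Calabi--Yau} if its Serre kernel is isomorphic to the diagonal shifted by $d$. We use the following result of Brav--Gao--Wang.

\begin{theorem}[{\cite[Theorems 1.1 and 1.5]{BGW}}]\label{thm:BGW}
Let $\mathcal C\neq0$ be a smooth, proper, weakly $d$-Calabi--Yau dg category over $\CC$. Then $d\geq0$ and the top degree of $\HH^*(\mathcal C)$ is $2d$. If $d=0$, then $\mathcal C\simeq\Perf(\CC^k)$ for some $k$. If $\mathcal C\simeq\A\otimes\B$, then both factors are weakly Calabi--Yau, and their dimensions add up to $d$.
\end{theorem}

Let $d$ be the Calabi--Yau dimension of $\A$, so that of $\B$ is $n-d$. By \eqref{eq:HH}, $\HH^0(\A)=\HH^0(\B)=\CC$. Neither factor is trivial, so Theorem~\ref{thm:BGW} gives $0<d<n$. Part $(iii)$ follows by applying Proposition~\ref{prop:split} to the factorization \eqref{eq:HH}.\hfill$\Box$

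\section{A counterexample among abelian fourfolds}\label{sec:abelian}

This section shows that some hypothesis on $X$ is necessary. The equivalence below is a twisted Fourier--Mukai transform of the kind introduced by A.~Polishchuk \cite{Po}. We construct it directly from Mukai's equivalence \cite{Mu}.

Let $J$ be a principally polarized abelian surface with $\End(J)=\Z$. Identify $J$ with its dual and let $\mathcal P$ be the Poincar\'e bundle on $J\times J$. Let $\Gamma=J[3]$, with Weil pairing $\langle\,,\rangle$. Choose a Lagrangian splitting $\Gamma=\Gamma_0\oplus\Gamma_0^*$ and an endomorphism $\iota$ of $\Gamma_0\cong\mathbb F_3^2$ with $\iota^2=-1$. Then $\psi=\iota\oplus\iota^{\mathsf T}$ has no eigenvalue in $\mathbb F_3$, and $e(u,v)=\langle\psi u,v\rangle$ is an alternating bicharacter of $\Gamma$. Define
\[
X=(J\times J)/\{(u,\psi u):u\in\Gamma\}.
\]

\begin{theorem}\label{thm:abelian}
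There is a Brauer class $\theta$ on $J$ such that
\[
\Perf(X)\simeq\Perf(J,\theta)\otimes\Perf(J,\theta^{-1}).
\]
The fourfold $X$ is not derived equivalent to a product of two smooth projective varieties of positive dimension. Neither factor is equivalent to $\Perf(Y)$ for a smooth projective variety $Y$.
\end{theorem}

\subsection{The factorization}
Suppose that a finite abelian group $H$ acts freely on a variety. An alternating bicharacter $c$ of $H$ determines a class in $H^2(H,\CC^*)$, and thus a Brauer class $[c]$ on the quotient. The $[c]$-twisted sheaves are the sheaves upstairs with a projective linearization for a fixed cocycle of commutator $c$.

Let $(u,v)\in\Gamma\times\Gamma$ act on $J^3$ as translation by $(u,\psi u,v)$. The isomorphisms
\[
(3\times1)^*\mathcal P\cong\mathcal P^{3}\cong(1\times3)^*\mathcal P
\]
give two $\Gamma$-linearizations of $\mathcal P^3$. Their commutator is the Weil pairing, with a suitable sign convention. So $p_{23}^*\mathcal P^3$ is projectively linearized for $\Gamma\times\Gamma$, with commutator
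\[
c\bigl((u,v),(u',v')\bigr)=e(u,v')\,e(v,u').
\]
Regard an object of $\Perf(X)$ as a $\Gamma$-equivariant complex $E$ on $J\times J$. Then $E\mapsto p_{13*}(p_{12}^*E\otimes p_{23}^*\mathcal P^3)$ defines a functor
\begin{equation}\label{eq:FM}
\Perf(X)\longrightarrow\Perf\bigl(J/\Gamma\times J/\Gamma,[c]\bigr).
\end{equation}
It is an integral functor relative to the first coordinate in $J/\Gamma$. After the \'etale base change $J\to J/\Gamma$, it becomes the identity in the first coordinate and Mukai's equivalence in the second. The unit and counit of its adjunction commute with this base change, so \eqref{eq:FM} is an equivalence.

Finally, $(s,t)\mapsto(s+t,2s+t)$ is an automorphism of $J\times J$. Since $e^3=1$, it pulls $c$ back to
\[
e(s,s')^4\,e(s,t')^3\,e(t,s')^3\,e(t,t')^2=e(s,s')\,e(t,t')^{-1}.
\]
Let $\theta=[e]$ on $J/\Gamma\cong J$. The target of \eqref{eq:FM} is then equivalent to $\Perf(J\times J,\theta\boxtimes\theta^{-1})$. The K\"unneth equivalence for modules over Azumaya algebras gives the stated factorization.

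\subsection{No derived partner is a product}
Suppose that $X$ is derived equivalent to $Y_1\times Y_2$, with $\dim Y_i>0$. A derived partner of an abelian variety is an abelian variety of the same dimension \cite{HNW}. Hence $Y_1$ and $Y_2$ have trivial tangent bundles, and they are abelian varieties. By Orlov's theorem \cite{Or},
\[
X\times\widehat X\cong Y_1\times Y_2\times\widehat Y_1\times\widehat Y_2.
\]
The left hand side is isogenous to $J^4$, and $J$ is simple. So $Y_1$ is isogenous to $J$, and $\End(Y_1)=\Z$.

The identity of $Y_1$ is the sum of an endomorphism factoring through $X$ and one factoring through $\widehat X$. One of these two integers is prime to $3$. Dualizing if necessary, we find homomorphisms $Y'\to X\to Y'$, with $Y'$ a surface, whose composite is an integer prime to $3$. Thus $\End(X)\otimes\Z_{(3)}\subseteq M_2(\mathbb Q)$ contains an idempotent of rank one. Write it as $pq$, where $p$ is a column, $q$ is a row and $qp=1$. Rescale so that $q$ has entries in $\Z_{(3)}$, not both divisible by $3$.

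Let $\Lambda=H_1(J,\Z_{(3)})$ and identify $\Gamma=\Lambda/3\Lambda$. Up to a scalar, $H_1(X,\Z_{(3)})$ is the lattice
\[
\Lambda_X=\{(u,v)\in\Lambda^2:v\equiv\psi u\bmod3\}.
\]
As $\psi$ has no eigenvalue, $q_1+q_2\psi$ is invertible on $\Lambda/3\Lambda$. By Nakayama's lemma, $q(\Lambda_X)=\Lambda$. Since $pq$ preserves $\Lambda_X$, we get $(p_1\lambda,p_2\lambda)\in\Lambda_X$ for all $\lambda\in\Lambda$. Therefore $p_1,p_2\in\Z_{(3)}$ and $p_2=p_1\psi$ on $\Lambda/3\Lambda$. But $\psi$ is not a scalar, so $p\equiv0\bmod 3$. This contradicts $qp=1$.

For the last assertion of the theorem, note that the two factors are opposite categories and that $\Perf(Y)^{\rm op}\simeq\Perf(Y)$. If either factor were equivalent to $\Perf(Y)$, then $X$ would be derived equivalent to $Y\times Y$, which we have excluded.\hfill$\Box$

\section{Examples and further comments}

\subsection{Some tensor indecomposable varieties}

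\begin{corollary}\label{cor:examples}
Let $X$ be a smooth projective variety. Then $\Perf(X)$ is tensor indecomposable in each of the following cases:
\begin{enumerate}
\item $\omega_X$ is trivial and $T_X$ is indecomposable, e.g.~$X$ has holonomy $\mathrm{SU}(n)$;
\item $X$ is simply connected and has Picard number one;
\item $X$ is a complete intersection in a projective space, and $X\not\cong\mathbb P^1\times\mathbb P^1$;
\item $X$ is of general type and not birational to a product, e.g.~a surface of general type with $h^1(\OO_X)\leq3$.
\end{enumerate}
\end{corollary}

\begin{proof}
Case (1) follows from Part $(iii)$ of the Main Theorem. Case (4) follows from Part $(ii)$, since a product of two curves which is of general type has $h^1(\OO)\geq4$.

In cases (2) and (3), $\omega_X$ is ample, anti-ample or trivial. If it is trivial, then $X$ is either simply connected or an elliptic curve, and the latter is covered by (1). By Parts $(i)$ and $(iii)$, it suffices to see that $X$ is not a product. A product has Picard number at least two, which settles (2) and complete intersections of dimension at least three. A complete intersection surface is simply connected, so it can only be a product of curves if it is $\mathbb P^1\times\mathbb P^1$.
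\end{proof}

\subsection{What is not settled here}
In Part $(iii)$ we identify the Hochschild cohomology algebras of the factors. I do not know whether, for simply connected $X$, the factors themselves are $\Perf(Y)$ and $\Perf(Z)$. The Main Theorem also makes no claim when $\omega_X$ is nontrivial and neither $\omega_X$ nor its inverse is big. Since Theorem~\ref{thm:abelian} relies on isogenies, it remains possible that the Main Question has a positive answer for all simply connected varieties.

\begin{thebibliography}{99}
\bibitem{Be} A.~Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983), 755--782.
\bibitem{BO} A.~Bondal and D.~Orlov, \emph{Reconstruction of a variety from the derived category and groups of autoequivalences}, Compositio Math. 125 (2001), 327--344.
\bibitem{BGW} C.~Brav, Y.~Gao and Z.~Wang, \emph{Calabi--Yau dimension and Hochschild traces}, arXiv:2612.28036.
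\bibitem{CV} D.~Calaque and M.~Van den Bergh, \emph{Hochschild cohomology and Atiyah classes}, Adv. Math. 224 (2010), 1839--1889.
\bibitem{Ch} S.-S.~Chern, \emph{On a generalization of K\"ahler geometry}, in Algebraic Geometry and Topology, Princeton Univ. Press, 1957, 103--121.
\bibitem{Hu} D.~Huybrechts, \emph{Fourier--Mukai Transforms in Algebraic Geometry}, Oxford Univ. Press, 2006.
\bibitem{HNW} D.~Huybrechts and M.~Nieper-Wi{\ss}kirchen, \emph{Remarks on derived equivalences of Ricci-flat manifolds}, Math. Z. 267 (2011), 939--963.
\bibitem{Jo} D.~Joyce, \emph{Compact Manifolds with Special Holonomy}, Oxford Univ. Press, 2000.
\bibitem{Ka} Y.~Kawamata, \emph{D-equivalence and K-equivalence}, J. Differential Geom. 61 (2002), 147--171.
\bibitem{Mu} S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981), 153--175.
\bibitem{Or} D.~Orlov, \emph{Derived categories of coherent sheaves on abelian varieties and equivalences between them}, Izv. Math. 66 (2002), 569--594.
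\bibitem{Po} A.~Polishchuk, \emph{Symplectic biextensions and a generalization of the Fourier--Mukai transform}, Math. Res. Lett. 3 (1996), 813--828.
\bibitem{Ro} R.~Rouquier, \emph{Automorphismes, graduations et cat\'egories triangul\'ees}, J. Inst. Math. Jussieu 10 (2011), 713--751.
\bibitem{To} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007), 615--667.
\bibitem{Ya} S.-T.~Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.
\end{thebibliography}

\end{document}
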